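\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\St}{\operatorname{St}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Network Design with Arbitrary Coverage Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network design with coverage costs, each of $g$ groups of terminals must be connected by a tree, and an edge pays for the distinct packets demanded by the groups that use it. Barman, Chawla and Umboh gave an $O(\log g)$-approximation for sunflower demands in unweighted graphs whose vertices are all terminals. They left open both weighted graphs and more general demands. We give an $O(\log g)$-approximation for arbitrary demands in arbitrary weighted graphs. The algorithm never looks at the demands, and its guarantee holds for every monotone subadditive cost function. For this class the factor is optimal: no algorithm making at most $\exp(g^{1/4})$ value queries achieves $o(\log g)$.

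For sunflower demands we obtain $O(\log g/\log\log g)$, again in arbitrary graphs. This follows from the construction, for every $k$, of a group spanner with stretch $O(k)$ and cost $O(g^{1/k})$ times that of an optimal Steiner forest. The tradeoff is optimal up to a constant factor in the stretch.
\end{abstract}

\section{Introduction}

A router can copy a packet for free, so a link shared by several data streams needs to carry each packet only once. The cost of the link is then a coverage function of the set of streams on it. Barman and Chawla~\cite{BC12} and Barman, Chawla and Umboh~\cite{BCU} studied the resulting design problem. There are $g$ commodities, each with a group of terminals and a set of packets. We must choose one tree per group, and each edge is charged its length times the total size of the distinct packets that cross it.

Tree embeddings give an $O(\log t)$-approximation, where $t$ is the total number of terminals. However, a few multicast groups can contain a very large number of terminals, and one would like a guarantee in terms of $g$ alone. The paper~\cite{BCU} obtains such guarantees in two settings. If the packet sets form a laminar family, it gives a $2$-approximation. If they form a sunflower, it gives an $O(\log g)$-approximation, provided that the graph is unweighted and every vertex is a terminal. The tool for the second result is a \emph{group spanner}, a subgraph of low cost that contains a good Steiner tree for every group. That paper asks whether group spanners can be built in weighted graphs, and whether more general non-laminar demands can be handled. We answer both questions.

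Our main result is an $O(\log g)$-approximation with no assumption on the demands, the graph or the terminals (Theorem~\ref{thm:main}). The algorithm is randomized and \emph{oblivious}: it sees only the graph and the groups, and its expected cost is within $O(\log g)$ of optimal for every monotone subadditive cost function. For such functions the ratio cannot be improved, even by an algorithm of unlimited running time that may evaluate the function $\exp(g^{1/4})$ times (Theorem~\ref{thm:oracle}). When all groups share a source, the same method gives a deterministic ratio that is logarithmic in the number of packets (Corollary~\ref{cor:packets}). The corresponding result of~\cite{BC12} requires laminar demands.

The obstacle is that a tree embedding pays at every distance scale, and the number of scales is not bounded in terms of $g$. We instead follow the load generated by the terminals in a ball as the ball shrinks. After a reduction, this load can halve only $O(\log g)$ times. A long range of scales over which it does not halve is served by a single spanning forest, which we pay for with a moat packing. Where the load falls quickly we use region growing, and charge the cuts to the number of halvings.

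For sunflower demands we go below $\log g$. In every weighted graph and for every $k\ge1$ we construct an $(O(g^{1/k}),O(k))$ group spanner (Theorem~\ref{thm:spanner}). The choice $k=\lceil\log g\rceil$ gives the $(O(1),O(\log g))$ group spanner asked for in~\cite{BCU}. Balancing the two parameters gives a deterministic $O(\log g/\log\log g)$-approximation (Theorem~\ref{thm:sunflower}).

Both ratios are the best possible for an analysis that compares with one Steiner forest per packet (Theorem~\ref{thm:gaps}). We do not determine the approximability of explicitly given coverage functions. The strongest hardness result we know, from the conference version of~\cite{BCU}, excludes ratios $O(\log^{1/4-\gamma}g)$ for constant $\gamma>0$ under a standard assumption. We also leave the factor $2$ for laminar demands unchanged.

\subsection{Connections to earlier work in network optimization}

Awerbuch and Azar~\cite{AA97} introduced the use of tree embeddings for buy-at-bulk network design. With the embeddings of~\cite{FRT,GNR}, their method gives $O(\log t)$ for all subadditive costs; see the discussion in~\cite{BFU}. This is the best previous bound we know for general coverage costs. Hayrapetyan, Swamy and Tardos~\cite{HST} studied single-source submodular costs, and Gupta, Hajiaghayi and R\"acke~\cite{GHR} studied oblivious network design. An $\Omega(\log g)$ lower bound for oblivious algorithms follows from the lower bounds for online and universal Steiner trees~\cite{IW,BCK}. Theorem~\ref{thm:oracle} applies to non-oblivious algorithms as well, and uses the method of hiding a planted function from value queries~\cite{GHIM,SF}. Recent progress on nonuniform buy-at-bulk~\cite{GH26} concerns terminal pairs and costs that depend only on the amount of traffic.

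Our tree construction draws on several known techniques. We use region growing~\cite{GVY} with the center chosen by the weight of a small ball, as in~\cite{Bar04,FRT}. Hubs are selected by the rule of Mettu and Plaxton~\cite{MP03} and their spanning forest is bounded by moats~\cite{AKR,GW}. Layering a solution by load is familiar from single-sink buy-at-bulk~\cite{GMM}. We pass from one tree to a distribution by multiplicative weights, as in~\cite{CCGGP,Rac08}.

Light spanners were applied to network design by Mansour and Peleg~\cite{MaP}. Chechik and Wulff-Nilsen~\cite{CW} obtained stretch $O(k)$ with weight $O(n^{1/k})$ times that of a minimum spanning tree. Applied to the terminals, their theorem gives $(O(t^{1/k}),O(k))$ group spanners, and hence $O(\log t/\log\log t)$ for sunflower demands. We replace $t$ by $g$. Our Lemma~\ref{lem:marks} is a self-contained version of the potential arguments in~\cite{CW,BLW,LS}. Lemma~\ref{lem:scale} combines ball growing~\cite{Awe85} with the observation of~\cite{BCU} that disjoint balls of $g$ vertices are few enough for every group to connect them separately.

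\section{Problem Definition}

The input is a connected graph $G=(V,E)$ with edge costs $c_e>0$, and groups $X_1,\dots,X_g\subseteq V$ with at least two vertices each. We assume $g\ge4$, and $\log$ is to base $2$. A \emph{routing} chooses a tree $T_j$ spanning $X_j$ for every $j$. Its cost is
\[
\sum_{e\in E}c_e\, f(\{j: e\in T_j\}),
\]
where $f$ is a function on sets of groups with $f(\emptyset)=0$ that is monotone and subadditive, so that $f(J\cup J')\le f(J)+f(J')$. We write $\OPT$ for the minimum cost and $f(j)$ for $f(\{j\})$. In the case of \emph{coverage costs}, group $j$ demands a subset $D_j$ of a universe $\Pi$ of packets, and $f(J)$ is the total size of the packets in $\bigcup_{j\in J}D_j$.

Let $d$ be the shortest-path metric of $G$. For a set $H$ of vertex pairs, $d(H)$ is their total length; using such a pair means using a shortest path between its ends. We write $\St_H(X)$ for the cost of an optimal Steiner tree for $X$ in a subgraph $H$. Let $M_j$ be a minimum spanning tree of $X_j$ under $d$, and let $m_j=d(M_j)$. Then $m_j\le2\St_G(X_j)$, and therefore
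\begin{equation}\label{eq:single}
f(j)\,m_j\le 2\,\OPT .
\end{equation}

We use subadditivity in two ways. First, a routing assembled from edge sets $E_i$, where $E_i$ is used by the groups $J_i$, costs at most $\sum_i c(E_i)f(J_i)$. Second, consider any routing and let $w^*_e=f(\{j:e\in T_j\})$. If every group in $J$ has terminals both inside and outside a set $S\subseteq V$, then
\begin{equation}\label{eq:cut}
f(J)\le\sum_{e\in\delta(S)}w^*_e ,
\end{equation}
where $\delta(S)$ is the set of edges with exactly one end in $S$.

\paragraph{The packet bound.} For coverage costs, the edges carrying a packet contain a Steiner forest for the groups that demand it. So $\OPT$ is at least the sum, over packets, of the size of the packet times the cost of an optimal such forest. We call this sum the \emph{packet bound}.

\paragraph{Sunflower demands.} Here $D_j=P\cup P_j$, where $P,P_1,\dots,P_g$ are disjoint. Write $|\cdot|$ for total size, and let $F^*$ be an optimal Steiner forest for all the groups. A routing costs $|P|\,c(\bigcup_jT_j)+\sum_j|P_j|\,c(T_j)$, and the packet bound is $|P|\,c(F^*)+\sum_j|P_j|\St_G(X_j)$.

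\paragraph{Group spanners.} Following~\cite{BCU}, a subgraph $H$ is an \emph{$(\alpha,\beta)$ group spanner} if $c(H)\le\alpha\,c(F^*)$ and $\St_H(X_j)\le\beta\St_G(X_j)$ for every $j$. As observed there, routing each group on a $2$-approximate Steiner tree in $H$ costs at most $\max\{\alpha,2\beta\}$ times the packet bound for sunflower demands.

\section{A logarithmic approximation for arbitrary demands}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given only $G$ and $X_1,\dots,X_g$, outputs a routing whose expected cost is $O(\log g)\cdot\OPT$ for every monotone subadditive $f$.
\end{theorem}

The main step is a lemma about one rooted tree. Let $(V,d)$ be a finite metric with a root $r$ and weights $w_{uv}\ge0$ on its pairs. For disjoint sets $S,S'$, let $w(S,S')$ be the total weight of the pairs between them. Put
\[
\partial(S)=w(S,V\setminus S),\qquad \vol(S)=\sum_{\{u,v\}\subseteq S}w_{uv}\,d(u,v).
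\]
Let $\varphi$ be a function on subsets of $V\setminus\{r\}$, available through an oracle. The \emph{cost} of a rooted tree or forest is the sum, over its non-root vertices $v$, of the distance from $v$ to its parent times $\varphi(\{v\text{ and its descendants}\})$.

\begin{lemma}\label{lem:tree}
Suppose that $\varphi$ is monotone, takes values in $\{0\}\cup[1,\Lambda]$, and satisfies $\varphi(S)\le\partial(S)$ for all $S\subseteq V\setminus\{r\}$. Then in deterministic polynomial time we can find a tree on $V$, rooted at $r$, of cost $O(\log 2\Lambda)\vol(V)$.
\end{lemma}

We first note a direct consequence.

\begin{corollary}\label{cor:packets}
If all groups contain a common vertex $r$ and there are $p\ge2$ packets, then network design with coverage costs has a deterministic $O(\log p)$-approximation, for arbitrary demands and packet sizes.
\end{corollary}

\begin{proof}
Put a group in class $b$ if its largest packet has size in $[p^b,p^{b+1})$. The load of class $b$ on any edge is at most $p^{b+2}$, and an edge used by class $b$ has load at least $p^b$. So on every edge the loads of the separate classes sum to at most four times the joint load, and we may solve the classes separately.

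Within class $b$, let $\varphi(S)$ be the total size of the packets demanded by groups that meet $S$. For each packet, take a minimum spanning tree of the union of the groups that demand it, and add the size of the packet to $w$ on each edge of this tree. Then $\varphi\le\partial$, and $\vol(V)$ is at most twice the optimum of the class. Divide $\varphi$ and $w$ by $p^b$, apply Lemma~\ref{lem:tree} with $\Lambda=p^2$, and route along the resulting tree.
\end{proof}

Sections~\ref{sec:alg} and~\ref{sec:analysis} prove Lemma~\ref{lem:tree}, and Section~\ref{sec:reduction} derives Theorem~\ref{thm:main}.

\subsection{Algorithm}\label{sec:alg}

We will need to cut a set along the level sets of a Lipschitz function.

\begin{lemma}\label{lem:levels}
Let $U\subseteq V$, $s>0$, and let $\rho:U\to[0,2s]$ be $1$-Lipschitz. We can find $R_0\in[s,2s)$ such that, with $R_i=2^{-i}R_0$ and $U_i=\{x\in U:R_i<\rho(x)\le2R_i\}$,
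\[
\sum_{i\ge0}R_i\,\partial(U_i)\le4\vol(U)+2s\,\partial(U).
\]
\end{lemma}

\begin{proof}
Pairs leaving $U$ contribute at most $R_0\partial(U)$. A pair $u,v\in U$ with $\rho(u)\ge\rho(v)$ contributes only if $u\in U_i$ and $v\notin U_i$ for some $i$. In that case $\rho(v)\le R_i<\rho(u)$, and the contribution is at most $2R_iw_{uv}$. If $R_0$ is uniform in $[s,2s)$, then $R_i$ is uniform in $[2^{-i}s,2^{1-i}s)$, and these intervals are disjoint. Hence
\[
\Ex\sum_iR_i\,\mathbf 1[\rho(v)\le R_i<\rho(u)]\le2(\rho(u)-\rho(v))\le2d(u,v),
\]
and some $R_0$ works. The sum increases with $R_0$ as long as the partition stays the same, so it suffices to try $s$ and the numbers $2^i\rho(x)$ in $[s,2s)$.
\end{proof}

Fix $A=10^4$. An \emph{$R$-forest} on $U\subseteq V\setminus\{r\}$ is a rooted forest with vertex set $U$ in which the vertex set of each tree has diameter at most $R$ under $d$. Each tree $T$ pays a \emph{fee} $AR\,\varphi(T)$, and the \emph{price} of the forest is its cost plus its fees. The fee prepays one more edge: if the root of $T$ becomes a child of another root within distance $AR$, the new edge costs at most the fee, and the costs of existing edges do not change. To \emph{merge} some trees is to make one of their roots the parent of the other roots.

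A triple $(U,R,k)$, with $k\ge-1$ an integer, is \emph{valid} if $\varphi(S)\le2^k$ for every $S\subseteq U$ of diameter at most $R$. The procedure $\textsc{Forest}(U,R,k)$ takes a valid triple and returns an $R$-forest on $U$. If $k=-1$, it returns one-vertex trees. Otherwise, let
\[
\Phi=2^k,\qquad s=R/A,\qquad B(x,t)=\{y\in U:d(x,y)\le t\},
\]
and perform the following four steps, skipping calls on empty sets.

\paragraph{Step 1: levels.} Let $\rho(x)$ be the least $t\in[0,2s]$ with $\varphi(B(x,t))>\Phi/2$, or $2s$ if there is none. Since $B(x,t)\subseteq B(y,t+d(x,y))$, the function $\rho$ is $1$-Lipschitz. Apply Lemma~\ref{lem:levels}, and put $U_\infty=\{x:\rho(x)=0\}$. Then
\begin{equation}\label{eq:rho}
\varphi(B(x,R_i))\le\Phi/2\quad(x\in U_i,\ 0\le i<\infty),\qquad
\varphi(B(x,\rho(x)))>\Phi/2\quad(x\in U\setminus U_0).
\end{equation}

\paragraph{Step 2: the backbone.} Call $\textsc{Forest}(U_i,R_i,k-1)$ for $1\le i<\infty$, and make each point of $U_\infty$ a one-vertex tree. Scan the roots of all these trees in nondecreasing order of $\rho$. If a root $x$ is within distance $4\rho(x)$ of an existing hub, make it a child of that hub. Otherwise declare $x$ a \emph{hub}.

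Run Kruskal's algorithm on the hubs, using only pairs of length at most $R/8$, and root each resulting tree. While some vertex has a remaining subtree of height at least $R/8$, detach the subtree of a lowest such vertex. (Heights are measured by length.) Call the detached subtrees and the remainders \emph{pieces}. Add the edges inside the pieces to the forest.

\paragraph{Step 3: the dense part of $U_0$.} Let $\mu(v)=\sum_{u\in U}w_{uv}d(u,v)$, so that $\mu(U)=2\vol(U)$. Let
\[
Q=\{x\in U_0:\mu(B(x,R/16))>\Phi R\}.
\]
By averaging, choose $\theta\in[0,R/16)$ so that the sets $\Omega=\{y\in U_0:d(y,Q)\le\theta\}$ and $Y=U_0\setminus\Omega$ satisfy
\begin{equation}\label{eq:omega}
w(\Omega,Y)\le16\vol(U)/R .
\end{equation}
Call $\textsc{Forest}(\Omega,R_0,k-1)$. Let $Q'$ be a maximal subset of $Q$ with pairwise distances greater than $R/8$. Assign each returned tree to the point of $Q'$ nearest its root, and merge the trees assigned to the same point.

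\paragraph{Step 4: the sparse part of $U_0$.} Put $Y_1=Y$. For $j=1,2,\dots$, while $Y_j$ is nonempty, choose $x_j\in Y_j$ to maximize $\varphi(Y_j\cap B(x_j,R_0))$. If the maximum is $0$, make all points of $Y_j$ one-vertex trees and stop. Otherwise let $k_j$ be the least integer such that $2^{k_j}$ is at least this maximum. By~\eqref{eq:rho}, $0\le k_j\le k-1$. Put $\lambda_j=k-k_j$ and
\[
\gamma_j(t)=w\bigl(Y_j\cap B(x_j,t),\,Y_j\setminus B(x_j,t)\bigr),\qquad I_j(t)=\int_0^t\gamma_j .
\]
Choose $t_j\in[R/32,R/16]$ with
\begin{equation}\label{eq:grow}
R\,\gamma_j(t_j)\le384\,\bigl(s2^{k_j}+\lambda_jI_j(t_j)\bigr);
\end{equation}
Lemma~\ref{lem:clusters} shows that this is possible. Let $C_j=Y_j\cap B(x_j,t_j)$. Call $\textsc{Forest}(C_j,R_0,k_j)$, merge all the returned trees, and put $Y_{j+1}=Y_j\setminus C_j$.

\medskip
All recursive calls are valid, by~\eqref{eq:rho} and the choice of $x_j$. They are made on disjoint sets and $k$ decreases in each, so the procedure runs in polynomial time.

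\subsection{Analysis}\label{sec:analysis}

We first bound the backbone. Let $N(t)$ be the number of components of the graph on the hubs whose edges are the pairs of length at most $t$. Put $\Psi=\int_0^{R/8}N(t)\,dt$. This equals the length of the Kruskal forest plus $(R/8)N(R/8)$.

\begin{lemma}\label{lem:backbone}
$\Phi\Psi\le16\vol(U)+R\,\partial(U)/2$.
\end{lemma}

\begin{proof}
Call a component at time $t$ \emph{ripe} if it contains a hub $x$ with $\rho(x)\le t/2$, and let $N'(t)$ count the ripe components. Distinct hubs $x,y$ satisfy $d(x,y)>4\max\{\rho(x),\rho(y)\}$. Thus $x$ is alone in its component up to time $4\rho(x)\le R/8$. It follows that the unripe components contribute $\sum_x2\rho(x)$ to $\Psi$. Each hub $x$ is also a ripe component during $[2\rho(x),4\rho(x)]$. Hence $\Psi\le2\int_0^{R/8}N'(t)\,dt$.

For a component $K$ at time $t$, let $S_K=\{y\in U:d(y,K)\le t/2\}$. These sets are disjoint. If $K$ is ripe, then $\partial(S_K)\ge\varphi(S_K)>\Phi/2$ by~\eqref{eq:rho} and monotonicity. Suppose that $u\in S_K$ and $v\in U\setminus S_K$, and let $a$ be the distance from $u$ to its nearest hub. That hub lies in $K$, so $a\le t/2<a+d(u,v)$. For each ordered pair $(u,v)$, this confines $t$ to an interval of length $2d(u,v)$. Therefore
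\[
\frac\Phi2\int_0^{R/8}N'(t)\,dt\le\int_0^{R/8}\sum_K\partial(S_K)\,dt\le4\vol(U)+\frac R8\,\partial(U).\qedhere
\]
\end{proof}

Next we bound the cuts made in Step~4. Let $v_j$ be the sum of $w_{uv}d(u,v)$ over the pairs in $Y_j$ with at least one end in $C_j$. No pair is counted for two values of $j$. Define
\[
\Delta=\vol(U)+\sum_j(\lambda_j-1)v_j ,
\]
so that $\Delta\ge\vol(U)$ and $\Delta\ge\sum_j\lambda_jv_j$.

\begin{lemma}\label{lem:clusters}
A radius satisfying~\eqref{eq:grow} exists, and $\sum_j\partial(C_j)\le3\,\partial(Y)+1600\,\Delta/R$.
\end{lemma}

\begin{proof}
A pair $u,v$ contributes at most $w_{uv}d(u,v)$ to $I_j(t)$, and contributes nothing unless it has an end in $B(x_j,t)$. Thus $I_j(t_j)\le v_j$. Also $I_j(R/16)\le\Phi R$, because $x_j\notin Q$. With $\sigma=s2^{k_j}/\lambda_j$ we have $\Phi R=A\lambda_j2^{\lambda_j}\sigma$, so
\[
\int_{R/32}^{R/16}\frac{\gamma_j(t)}{\sigma+I_j(t)}\,dt\le\ln\bigl(1+A\lambda_j2^{\lambda_j}\bigr)\le\lambda_j\ln(8A)\le12\lambda_j .
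\]
At some $t$ the integrand is at most $384\lambda_j/R$, which is~\eqref{eq:grow}.

Write $\cut_j=\gamma_j(t_j)$ and $\out_j=w(C_j,V\setminus Y_j)$. Since $R_0\le R/64$, every $t\in[R/64,R/32]$ satisfies
\[
2^{k_j-1}<\varphi(Y_j\cap B(x_j,t))\le\partial(Y_j\cap B(x_j,t))\le\gamma_j(t)+\out_j .
\]
Averaging over $t$ gives $2^{k_j}\le128v_j/R+2\out_j$. Substituting this in~\eqref{eq:grow}, with $s=R/10^4$, we get
\[
R\,\cut_j\le400\lambda_jv_j+R\,\out_j/2 .
\]
A pair counted in $\out_j$ either leaves $Y$ or was counted in an earlier $\cut_{j'}$. Hence $\sum_j\out_j\le\partial(Y)+\sum_j\cut_j$, and so $\sum_j\cut_j\le\partial(Y)+800\Delta/R$. The lemma follows from $\partial(C_j)=\cut_j+\out_j$.
\end{proof}

\begin{lemma}\label{lem:price}
On a valid triple, $\textsc{Forest}(U,R,k)$ returns an $R$-forest of price at most
\[
14A^2(k+1)\vol(U)+11A\,R\,\partial(U).
\]
\end{lemma}

\begin{proof}
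We use induction on $k$. If $k=-1$, then $\varphi$ is at most $1/2$, and hence $0$, on singletons. So the price is $0$. Let $k\ge0$. For each step we check the diameters and bound the amount added to the prices of the recursive calls.

In Step~2, a root $x\in U_i$ that is not a hub gets an edge of length at most $4\rho(x)\le8R_i$, which its fee covers. Points of $U_\infty$ are always hubs. Every vertex is within $9s$ of its hub. A piece has height at most $R/4$, so every final tree has diameter at most $R/2+18s\le R$. By validity, $\varphi\le\Phi$ on all its subsets. Each detached piece has length at least $R/8$, so there are at most $8\Psi/R$ pieces. Their edges and fees add at most $(8A+1)\Phi\Psi$.

In Step~3, every root is within $3R/16$ of $Q'$, so a merged tree has diameter at most $2(3R/16+2s)\le R$. Since $R\le AR_0$, the old fees cover the new edges. The balls $B(x,R/16)$ for $x\in Q'$ are disjoint, so $|Q'|\,\Phi R\le2\vol(U)$. The new fees therefore add at most $2A\vol(U)$.

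In Step~4, each $C_j$ has diameter at most $R/8$, and the old fees again cover the new edges. The new fees add at most $AR\sum_j\partial(C_j)$. The leftover one-vertex trees have $\varphi=0$.

We now sum over the recursive calls $(U',R',k')$. First,
\begin{equation}\label{eq:drop}
\sum(k'+1)\vol(U')\le(k+1)\vol(U)-\Delta .
\end{equation}
Indeed, a pair counted in $v_j$ has coefficient $k_j+1$ on the right, and $k_j+1$ or $0$ on the left. Any other pair in $U$ has coefficient $k$ on the right, and $k$ or $0$ on the left.

Second, let $\beta=\sum R'\partial(U')$. By~\eqref{eq:omega}, $\partial(\Omega)+\partial(Y)\le\partial(U_0)+32\Delta/R$. Lemmas~\ref{lem:clusters} and~\ref{lem:levels} then give
\[
\beta\le3\sum_{i\ge0}R_i\,\partial(U_i)+\frac{R_0}{R}\,(96+1600)\Delta\le\frac{6R}{A}\,\partial(U)+13\Delta .
\]
The new fees of Step~4 are at most $A^2\beta$. By induction, \eqref{eq:drop} and Lemma~\ref{lem:backbone}, the price is at most
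\[
14A^2\bigl((k+1)\vol(U)-\Delta\bigr)+(11A+A^2)\beta+(8A+1)\bigl(16\Delta+\tfrac12R\,\partial(U)\bigr)+2A\Delta .
\]
After substituting the bound on $\beta$, the coefficient of $\Delta$ is $-A^2+273A+16<0$, and the coefficient of $R\,\partial(U)$ is $10A+66.5\le11A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Apply Lemma~\ref{lem:levels} with $U=V$, $\rho=d(\cdot,r)$ and $2s=\max\rho$. The sets $U_i$ partition $V\setminus\{r\}$, and $\sum_iR_i\partial(U_i)\le4\vol(V)$ because $\partial(V)=0$. Call $\textsc{Forest}(U_i,R_i,\lceil\log\Lambda\rceil)$ for each $i$, and make all the roots children of $r$. A new edge out of $U_i$ has length at most $2R_i$, so the fees cover these edges. Lemma~\ref{lem:price} gives the bound.
\end{proof}

\subsection{From one tree to an oblivious routing}\label{sec:reduction}

We first remove the dependence on $w$ and $\varphi$. Fix a metric $(V,d)$, a root $r$ and a nonempty set $Z\subseteq V\setminus\{r\}$. A \emph{scheme} consists of:
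\begin{itemize}
\item a tree $\tau$ on $V$ rooted at $r$, and a subset $\tau_0$ of its edges, called the \emph{core};
\item for each $e\in\tau\setminus\tau_0$, a set $S_e\subseteq V\setminus\{r\}$ containing all points of $Z$ below $e$.
\end{itemize}
Let $\ell(x,y)$ be the total length of the edges $e\in\tau\setminus\tau_0$ for which $S_e$ contains exactly one of $x,y$.

\begin{lemma}\label{lem:scheme}
Let $W$ be the length of a minimum spanning tree $M$ of $Z\cup\{r\}$, and let $0<\varepsilon\le1/2$. In polynomial time we can find a distribution over schemes such that
\[
\Ex\,d(\tau_0)\le\varepsilon W\qquad\text{and}\qquad \Ex\,\ell(x,y)\le O(\log(1/\varepsilon))\,d(x,y)\quad\text{for all }x,y\in V .
\]
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$ be a parameter. Associate with a scheme the vector $a$ with coordinates $a_0=\Lambda d(\tau_0)/W$ and $a_{xy}=\ell(x,y)/d(x,y)$ for all pairs. Let $N$ be the number of coordinates. We claim that, given a positive probability vector $q$, we can find a scheme with $q\cdot a\le\kappa$, where $\kappa=O(\log\Lambda)$. Put
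\[
w_{xy}=\frac{Wq_{xy}}{q_0\,d(x,y)}+\mathbf 1[xy\in M],\qquad
\varphi(S)=\min\Bigl\{\Lambda,\ \min_{S\cap Z\subseteq S'\subseteq V\setminus\{r\}}\partial(S')\Bigr\}.
\]
Then $\vol(V)=W/q_0$. The function $\varphi$ is monotone, is at most $\partial$, and can be evaluated by a minimum cut computation. It is $0$ if $S\cap Z=\emptyset$, and otherwise it is at least $1$ because of $M$. Let $\tau$ be the tree from Lemma~\ref{lem:tree}. Put an edge $e$ in the core if the set below it has $\varphi=\Lambda$. Otherwise let $S_e$ be the minimizer $S'$ for that set. The cost of $\tau$ equals
\[
\Lambda d(\tau_0)+\sum_{\{x,y\}}w_{xy}\,\ell(x,y)\ \ge\ \frac W{q_0}\,(q\cdot a),
\]
which proves the claim.

Start with $y_i=1$ for each coordinate $i$. In each of $T=\lceil N\log N\rceil$ rounds, apply the claim to $q_i=y_i/(2\sum_{i'}y_{i'})+1/(2N)$, and multiply each $y_i$ by $1+z_i$, where $z_i=a_i/(2N\kappa)$. The second term in $q_i$ ensures that $z_i\le1$, so $1+z_i\ge2^{z_i}$. The first term ensures that $\sum_iy_i$ grows by a factor of at most $1+1/N$. Hence the sum of $z_i$ over all rounds is at most $\log N+T\log(1+1/N)\le3T/N$. Under the uniform distribution on the $T$ schemes, every coordinate thus has mean at most $6\kappa$. Finally choose $\Lambda=O(\varepsilon^{-2})$ with $6\kappa\le\varepsilon\Lambda$.
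\end{proof}

We also use the following form of the tree embedding theorem.

\begin{fact}[{\cite{GNR}; see \cite[Section~2.1]{EGK}}]\label{fact:frt}
Given $K\subseteq V$ with $|K|\ge2$, we can sample in polynomial time a tree $T$ on $K$, with edge lengths given by $d$, and a map $\pi:V\to K$ that fixes $K$, such that $\Ex\,d_T(\pi(u),\pi(v))\le O(\log|K|)\,d(u,v)$ for all $u,v\in V$.
\end{fact}

Call an edge of $M_j$ \emph{long} if its length exceeds $m_j/g^2$, and \emph{short} otherwise. Put group $j$ in \emph{class} $b$ if $g^{2b}\le m_j<g^{2b+2}$. Choose a representative $z_j\in X_j$ for each group. Algorithm~\ref{alg:route} assigns edges to each group in three stages.

\begin{algorithm}[ht]
\caption{Oblivious routing}\label{alg:route}
\begin{algorithmic}[1]
\STATE Apply Fact~\ref{fact:frt} to the set $K$ of ends of all long edges, if there are any. Group $j$ uses the paths in $T$ between the ends of each of its long edges.
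\STATE For each nonempty class, identify the representatives of its groups into one vertex $r$ of $G$. Let $Z$ be the remaining terminals of the class. If $Z\ne\emptyset$, sample a scheme from Lemma~\ref{lem:scheme} in the shortest-path metric of this graph, with $\varepsilon=g^{-4}$. Each group of the class uses the paths in $\tau$ from its terminals to $r$.
\STATE Each group $j$ adds a minimal set of short edges of $M_j$ that makes $X_j$ connected, and keeps a tree $T_j$ spanning $X_j$ among its edges.
\end{algorithmic}
\end{algorithm}

Let $\OPT_b$ be the optimal cost of routing class $b$ alone.

\begin{lemma}\label{lem:classes}
$\sum_b\OPT_b\le5\,\OPT$.
\end{lemma}

\begin{proof}
Groups with $f(j)m_j\le\OPT/g$ can use their trees $M_j$, at total cost at most $\OPT$. Let the other groups keep their trees from an optimal routing. Consider an edge used by a nonempty set $J$ of these other groups, and let $b$ be the lowest class in $J$. Then $f(J)>\OPT/g^{2b+3}$. By~\eqref{eq:single}, each group of class at least $b+2$ has $f(j)\le2\,\OPT/g^{2b+4}$, so these values sum to at most $2f(J)$. Classes $b$ and $b+1$ each have load at most $f(J)$. So the separate loads on the edge sum to at most $4f(J)$.
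\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Stage 1.} Each group has fewer than $g^2$ long edges, so $|K|\le2g^3$. Let $w^*$ be the edge loads of an optimal routing. An edge of $T$ splits $K$ in two, and the preimage of this split under $\pi$ separates every group that uses the edge. By~\eqref{eq:cut}, the stage costs at most $\sum_{uv\in E}w^*_{uv}\,d_T(\pi(u),\pi(v))$. The expectation of this is $O(\log g)\,\OPT$.

\emph{Stage 2.} Fix a class $b$, and now let $w^*$ be the loads of an optimal routing of that class. A group that uses $e\in\tau\setminus\tau_0$ has a terminal in $S_e$, while its representative is outside $S_e$. By~\eqref{eq:cut}, the edges outside the core cost at most $\sum_{uv\in E}w^*_{uv}\,\ell(u,v)$. Identifying vertices does not increase distances, so this has expectation $O(\log g)\,\OPT_b$. By Lemma~\ref{lem:classes}, the total over all classes is $O(\log g)\,\OPT$.

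After the identification, the trees $M_j$ of the class all contain $r$. Hence $W\le g^{2b+3}$, and $\Ex\,d(\tau_0)\le m_j/g$ for every $j$ in the class. By~\eqref{eq:single}, the cores of all classes have expected cost at most $\sum_jf(j)m_j/g\le2\,\OPT$.

\emph{Stage 3.} Read in $G$, the edges that group $j$ received in Stage~2 connect each of its terminals to some representative. So $X_j$ lies in at most $g$ components. By Stage~1, the two ends of a long edge of $M_j$ lie in the same component. Thus at most $g-1$ short edges connect $X_j$. They cost at most $\sum_jf(j)m_j/g\le2\,\OPT$ in total.
\end{proof}

\section{A sublogarithmic approximation for the sunflower demands setting}

This section constructs group spanners in weighted graphs.

\begin{theorem}\label{thm:spanner}
For every weighted graph, all groups $X_1,\dots,X_g$ and every integer $k\ge1$, an $(O(g^{1/k}),O(k))$ group spanner can be found in deterministic polynomial time.
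\end{theorem}

Taking $k=\lceil2\log g/\log\log g\rceil$, so that $g^{1/k}\le\sqrt{\log g}$, gives the following.

\begin{theorem}\label{thm:sunflower}
Network design with sunflower demands has a deterministic $O(\log g/\log\log g)$-approximation in arbitrary weighted graphs.
\end{theorem}

The proof of Theorem~\ref{thm:spanner} has two parts. The first reduces the problem to one unweighted problem per distance scale, on vertex sets whose sizes can be summed over all scales.

\begin{lemma}\label{lem:marks}
Let $(Z,d)$ be a metric with at least two points, minimum distance at least $1$, and minimum spanning tree length $W$. Let $L_i=32^i$, for $i$ from $0$ up to the first index at which $L_i$ is at least the diameter. In polynomial time we can find a graph $H_0$ on $Z$, with lengths given by $d$, and sets $K_i\subseteq Z$ such that:
\begin{enumerate}
\item $d(H_0)\le2W$ and $\sum_iL_i|K_i|=O(W)$;
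\item if $d(u,v)\le L_i$, then either $d_{H_0}(u,v)\le14L_i$, or both $u$ and $v$ are within $H_0$-distance $32L_i$ of $K_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a tree $T\subseteq H_0$ on a subset of $Z$. Initially both are the minimum spanning tree. At the start of round $i$, every point will be within $H_0$-distance $L=L_i$ of $T$. The round \emph{marks} some vertices, and these form $K_i$.

\emph{Pruning.} Root $T$. Delete each non-root vertex $v$ such that $v$ and all its descendants are within $T$-distance $L$ of the parent of $v$. The deleted set is closed under taking descendants, and every point is now within $H_0$-distance $2L$ of $T$. Mark all vertices whose degree in $T$ is not $2$.

\emph{Exchanges.} Run the following loop with $\lambda=5L$, and then again with $\lambda=15L$. Suppose that $a,b\in T$ satisfy $d(a,b)\le\lambda$ and $d_T(a,b)>2\lambda$, and that all marked vertices are at $T$-distance more than $2\lambda$ from $b$. Follow $T$ from $b$ towards $a$, up to the first vertex $b'$ with $d_T(b,b')\ge2\lambda$. Delete from $T$ the edges and interior vertices of this path. Add the edge $ab$ to $T$ and to $H_0$, and mark $a$, $b$ and $b'$. Repeat while such a pair exists.

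Unmarked vertices always have degree $2$, and the deleted vertices are unmarked. So $T$ remains a tree, and its length falls by at least $\lambda$. Each exchange marks a new vertex, so the loops end. A vertex deleted in an exchange is within $H_0$-distance $2\lambda$ of the marked vertex $b$, which stays in $T$ for the rest of the round. At the end of the round every point is therefore within $H_0$-distance $32L=L_{i+1}$ of $T$, as required.

\emph{Property 1.} The length of $T$ falls by at most $W$ in total. An exchange adds to $H_0$ no more than it saves in $T$, so $d(H_0)\le2W$. It marks three vertices and saves at least $5L$, so exchanges contribute $O(W)$ to $\sum_iL_i|K_i|$.

If pruning leaves $q$ non-root leaves, then it marks at most $2q+1$ vertices. Each such leaf either has a parent edge longer than $L/2$, or had length at least $L/2$ pruned below it. Leaves of the second kind contribute $O(W)$ over all rounds. Those of the first kind contribute $O(W)$ as well, since $\sum_{i:L_i<2d(e)}L_i\le3d(e)$ for every $e\in H_0$. Finally, $\sum_iL_i=O(W)$.

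\emph{Property 2.} Let $a$ and $b$ be vertices of the pruned tree within $H_0$-distance $2L$ of $u$ and $v$, respectively. Then $d(a,b)\le5L$. If after the first loop both are in $T$ and $d_T(a,b)\le10L$, then $d_{H_0}(u,v)\le14L$. Otherwise one of them is within $10L$ of a marked vertex $p$, either because it was deleted or because the loop has ended. So $d(p,x)\le15L$ for both $x\in\{a,b\}$. After the second loop, either $x$ has been deleted or no exchange applies to the pair $p,x$. In both cases $x$ is within $H_0$-distance $30L$ of a marked vertex.
\end{proof}

The second part solves the problem at one scale.

\begin{lemma}\label{lem:scale}
Let $\Gamma$ be an unweighted multigraph on a vertex set $K$, with edge set $E_1\cup\dots\cup E_g$. In polynomial time we can select at most $(g^{1/k}+2)|K|$ edges so that, for every $j$, some set of at most $(4k+1)|E_j|$ selected edges connects the two ends of each edge in $E_j$.
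\end{lemma}

\begin{proof}
Call a vertex \emph{crowded} if its ball of radius $k$ has at least $g$ vertices. Let $Q$ be a maximal set of crowded vertices whose balls of radius $k$ are disjoint. Then $|Q|\le|K|/g$, and every crowded vertex is within distance $2k$ of $Q$. Select a breadth-first forest grown from $Q$ to depth $2k$.

For each $j$, consider the edges of $E_j$ with two crowded ends. Contract the breadth-first trees, and select a spanning forest of these edges. This takes at most $|Q|$ edges for each $j$, and at most $|K|$ in all. The spanning forest, together with the paths from the ends of the considered edges to $Q$, connects the ends of every considered edge. It uses at most $4k+1$ edges for each of them.

For the other edges, repeat the following while an uncrowded vertex $x$ remains. Let $n_t$ be the size of the ball of radius $t$ around $x$ in the remaining graph. Since $n_k<g$, there is $t<k$ with $n_{t+1}\le g^{1/k}n_t$. Select a breadth-first tree of the ball of radius $t+1$, and delete the ball of radius $t$. This selects at most $g^{1/k}|K|$ edges in all. Every edge with an uncrowded end is eventually deleted, and at that time its ends are joined by at most $2k-1$ selected edges.
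\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Compute a $2$-approximate Steiner forest~\cite{AKR,GW}, and treat each of its trees separately. Let $Z$ be the set of terminals in one tree. Its minimum spanning tree length $W$ is at most twice the cost of that tree. Rescale and apply Lemma~\ref{lem:marks}.

For every group $X_j\subseteq Z$ and every edge $uv$ of $M_j$, let $i$ be least with $d(u,v)\le L_i$, so that $L_i\le32\,d(u,v)$. If $d_{H_0}(u,v)>14L_i$, choose $u',v'\in K_i$ within $H_0$-distance $32L_i$ of $u,v$. If $u'\ne v'$, add $u'v'$ to the set $E_j$ of a multigraph $\Gamma_i$ on $K_i$. This edge has length at most $65L_i$.

Apply Lemma~\ref{lem:scale} to each $\Gamma_i$. Let $H$ consist of shortest paths in $G$ for the edges of $H_0$ and for all selected edges. Its cost is at most
\[
2W+\sum_i65L_i\,(g^{1/k}+2)|K_i|=O(g^{1/k}W).
\]
Summed over the trees of the forest, this is $O(g^{1/k})\,c(F^*)$. To connect $X_j$ in $H$, we spend on each edge $uv$ of $M_j$ at most $64L_i+65(4k+1)L_i=O(k)\,d(u,v)$. Hence $\St_H(X_j)\le O(k)\,m_j\le O(k)\St_G(X_j)$.
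\end{proof}

\section{Lower bounds}

We show first that Theorem~\ref{thm:main} cannot be improved by examining the cost function.

\begin{theorem}\label{thm:oracle}
No randomized algorithm that makes at most $\exp(g^{1/4})$ value queries to $f$ has expected approximation ratio $o(\log g)$ for all monotone subadditive $f$. This holds even if all groups are pairs with a common vertex.
\end{theorem}

\begin{proof}
Let $n=2^\ell$, where $\ell$ is a large multiple of $8$. Fix a graph $\Gamma$ with $n$ vertices, $m\ge n\ell/4$ edges and maximum degree at most $4\ell$, in which every set of $t\le\sqrt n$ vertices spans at most $2t$ edges. The random graph $G(n,\ell/n)$ has these properties with probability $1-o(1)$. The first two follow from Chernoff bounds, and the expected number of sets violating the third is at most $\sum_{1\le t\le\sqrt n}(e^3t\ell^2/(16n))^t=o(1)$.

\emph{The network.} The graph $G$ has a root $r$ and one vertex, called a \emph{site}, for each edge of $\Gamma$. For each vertex $a$ of $\Gamma$, join the sites incident to $a$ by a path of unit-cost edges. Each site then meets at most four unit edges. Join every site to $r$ by an edge of cost $\ell$. Each site $v$ has a set $C_v$ of $n(n-1)$ groups, all with terminals $\{v,r\}$. Thus $g=\Theta(n^3\log n)$.

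\emph{Two cost functions.} Let $\psi(x)=\log(1+x/n)/\ell$. This function is increasing and subadditive, and $\psi(|C_v|)=1$. Put
\[
h(J)=\sum_v\psi(|J\cap C_v|),\qquad f_0(J)=\min\{\sqrt n,\,h(J)\}.
\]
Let each group in $C_v$ choose one of the two ends of $v$ in $\Gamma$, independently and uniformly. Let $H_a$ be the set of groups that choose $a$, and put
\[
f(J)=\min\Bigl\{\sqrt n,\ \min_{I\subseteq V(\Gamma)}\Bigl(10|I|+h\bigl(J\setminus\textstyle\bigcup_{a\in I}H_a\bigr)\Bigr)\Bigr\}.
\]
Both $f_0$ and $f$ are monotone and subadditive. Since $f(H_a)\le10$, routing each $H_a$ along the path of $a$ and then to $r$ shows that $\OPT\le50n\ell$ under $f$.

\emph{The functions agree on any fixed set with high probability.} Fix $J$ and let $x_v=|J\cap C_v|$. By Hoeffding's inequality, the following fails with probability at most $2me^{-n/8}$: for every site with $x_v\ge n$ and each of its ends $a$, at least $x_v/4$ groups of $J\cap C_v$ lie outside $H_a$. Assume that it holds, and let $|I|\le\sqrt n$. Consider the effect on $h(J)$ of removing $\bigcup_{a\in I}H_a$.

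A site with both ends in $I$ loses at most $1$, and there are at most $2|I|$ such sites. A site with one end in $I$ loses at most $2/\ell$; when $x_v<n$ this holds because $\psi(x_v)\le1/\ell$. There are at most $4\ell|I|$ such sites. The total loss is therefore at most $10|I|$. Sets $I$ of size more than $\sqrt n$ cannot improve on the cap $\sqrt n$. Hence $f(J)=f_0(J)$.

\emph{Every routing costs at least $m\ell/16$ under $f_0$.} Let $J_e$ be the set of groups using $e$, and call $e$ \emph{saturated} if $h(J_e)\ge\sqrt n$. If at least $m\ell/\sqrt n$ edges are saturated, the cost is at least $m\ell$. Otherwise let $t=\ell/8$, and count hops along unit edges only. At most $2\cdot4^{t+1}m\ell/\sqrt n\le m/2$ sites are within $t$ hops of an end of a saturated edge.

Let $v$ be any other site. For $0\le i<t$, the sites within $i$ hops of $v$ define a cut with no saturated edge. Every group in $C_v$ crosses this cut, so the values $\psi(|J_e\cap C_v|)$ on its edges sum to at least $1$. Each edge $e$ lies in at most $c_e$ of the $t$ cuts. Hence
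\[
\sum_{e\text{ unsaturated}}c_e\,\psi(|J_e\cap C_v|)\ge t .
\]
Summing over these sites $v$ shows that the cost is at least $mt/2=m\ell/16$.

\emph{Conclusion.} Fix the random bits of an algorithm and run it on $f_0$. It makes at most $\exp(g^{1/4})\le e^{n/16}$ queries and outputs a routing. With probability $1-o(1)$, $f$ agrees with $f_0$ on all the queries and on all the sets $J_e$ of this routing. In that event the algorithm outputs the same routing on $f$, at cost at least $n\ell^2/64\ge(\ell/3200)\,\OPT$. Averaging over the random bits, some choice of $f$ forces an expected ratio of $\Omega(\ell)=\Omega(\log g)$.
\end{proof}

For coverage costs, two standard constructions show the limits of our other bounds.

\begin{theorem}\label{thm:gaps}
Each of the following holds for infinitely many $g$.
\begin{enumerate}
\item For coverage costs, $\OPT$ can be $\Omega(\log g)$ times the packet bound. Moreover, every oblivious algorithm has expected ratio $\Omega(\log g)$, even with a single packet.
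\item For any given integer $k\ge1$, there are instances in which every $(\alpha,k)$ group spanner has $\alpha=\Omega(g^{1/(k+3)})$.
\item For sunflower demands, $\OPT$ can be $\Omega(\log g/\log\log g)$ times the packet bound.
\end{enumerate}
\end{theorem}

\begin{proof}
For part~1 we use the diamond graphs of Imase and Waxman~\cite{IW}. Start with an edge $rr'$, and $h$ times replace every edge by two parallel paths of two edges. All final edges have unit cost. Take a group $\{r,v\}$ for each $v\ne r$, so that $g=\Theta(4^h)$. Take a unit packet for each shortest $r$--$r'$ path, demanded by the groups of the vertices on it. Each packet contributes $2^h$ to the packet bound.

Fix a routing and choose a uniformly random shortest path, one level at a time. Level $i$, for $1\le i<h$, adds $2^{i-1}$ vertices to the path. The route of each of them crosses one of its two adjacent subdiamonds, using at least $2^{h-i}$ edges of one branch. Level $i+1$ discards that branch with probability $1/2$. Discarded branches are edge-disjoint, so the packet of the random path uses at least $(h-1)2^h/4$ edges in expectation. Summing over packets gives the first claim. Keeping only the random packet gives the second.

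For the other parts, take an $n$-vertex $\Delta$-regular graph of girth at least $\gamma$ with $n\le4\Delta^\gamma$, which exists for all $\Delta,\gamma\ge3$~\cite{ES}. Give its edges unit cost and make each edge a group. Then $g=n\Delta/2\le2\Delta^{\gamma+1}$ and $c(F^*)<n$. If $\gamma=k+2$, a group spanner of stretch $k$ contains every edge. So $\alpha\ge\Delta/2$, which proves part~2.

For part~3, let $\Delta=\gamma$, $|P|=\gamma$ and $|P_j|=1$. The packet bound is at most $3g$. In any routing, each edge either carries the common packets, at cost $\gamma$, or its own group pays at least $\gamma-1$ for its private packet. So $\OPT\ge(\gamma-1)g$, and $\gamma=\Omega(\log g/\log\log g)$.
\end{proof}

\end{document}
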